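\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A smooth lower bound for the double slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the smooth double slice genus from below by applying Furuta's $10/8$ theorem to metabelian covers. As an application, we show that every nonnegative integer is the smooth double slice genus of a ribbon knot that is topologically doubly slice. We also determine all quadruples of integers that occur as the topological and smooth slice genera and double slice genera of a knot, and we answer a question of Chen on embedding numbers.
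\end{abstract}
\maketitle

\section{Introduction}
Call a closed connected surface in $S^4$ \emph{unknotted} when it is the boundary of an embedded handlebody. Every knot is the equatorial cross-section of some unknotted surface, and the cross-sections of unknotted spheres are the \emph{doubly slice} knots. Livingston and Meier \cite{LM15} introduced the following measure of how far a knot is from being doubly slice.

\begin{defn}
The \emph{double slice genus} $g_{ds}(K)$ of a knot $K$ is the least genus of a smoothly unknotted surface in $S^4$ that meets the equator $S^3$ transversely in $K$. Allowing locally flat surfaces and handlebodies defines $g_{ds}^{top}(K)$.
\end{defn}

Write $g_4$ and $g_4^{top}$ for the smooth and topological slice genus. The definitions give
\begin{equation}\label{obvious}
g_4^{top}\le g_4,\qquad g_{ds}^{top}\le g_{ds},\qquad 2g_4^{top}\le g_{ds}^{top},\qquad 2g_4\le g_{ds}.
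\end{equation}

Chen \cite{Che21} used Casson--Gordon invariants to prove that $g_{ds}$ is unbounded on ribbon knots. Orson and Powell \cite{OP21} then found a bound from Levine--Tristram signatures, and with an upper bound of McDonald \cite{McD19} they realized every pair $(g_4,g_{ds})$ with $2g_4\le g_{ds}$. Recently S.-G.~Kim and T.~Kim \cite{KK26} used $L^2$-signatures to extend Chen's theorem to any closed simply connected $4$-manifold, and to find knots of large double slice genus whose signatures and Casson--Gordon invariants vanish.

All of these lower bounds are bounds for $g^{top}_{ds}$. In the smooth category, Meier \cite{Mei15} used correction terms to find smoothly slice knots with $g_{ds}^{top}=0$ and $g_{ds}\geq 1$. That argument needs the branched covers of the two half surfaces to be rational homology balls, so it only excludes genus zero. This leaves the question: can $g_{ds}$ be large when both of its lower bounds in \eqref{obvious} vanish? Our first theorem shows that it can take any value.

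\begin{thm}\label{main}
For every $\delta>0$ there is a ribbon knot $K$ of genus one such that, for all $n\geq 1$,
\[
g_{ds}^{top}(\#_nK)=0\qquad\text{and}\qquad (1-\delta)n\le g_{ds}(\#_nK)\le n.
\]
In particular, taking $\delta<1/n$ gives a topologically doubly slice ribbon knot whose smooth double slice genus is exactly $n$.
\end{thm}

The lower bound depends only on the two-fold branched cover $\Sigma(K)$. The \emph{embedding number} $\epsilon(Y)$ of a closed orientable $3$-manifold is the least $g$ for which $Y$ embeds smoothly in $\#_gS^2\times S^2$ \cite{AGL17}. Let $\epsilon^{top}(Y)$ be its locally flat version. The two-fold cover of $S^4$ branched along an unknotted surface of genus $g$ is $\#_gS^2\times S^2$, so (cf.\ \cite[Subsection 2.3]{Che21})
\begin{equation}\label{eps}
\epsilon(\Sigma(K))\le g_{ds}(K),\qquad \epsilon^{top}(\Sigma(K))\le g^{top}_{ds}(K).
\end{equation}
Chen asked whether $\epsilon$ is unbounded on the boundaries of spin rational homology balls \cite[Subsection 2.4]{Che21}. It is, even when there is no topological obstruction.

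\begin{cor}\label{embedding}
For every $n\geq1$ there is a rational homology sphere $Y$ that bounds a smooth spin rational homology ball, embeds locally flatly in $S^4$, and has $\epsilon(Y)=n$.
\end{cor}

The method also bounds the smooth slice genus. This lets us prove that the four genera satisfy no relation beyond \eqref{obvious}. The realization theorem of Orson and Powell is the case $s_0=s$, $d_0=d$ of the following result.

\begin{thm}\label{geography}
Let $s_0,s,d_0,d$ be nonnegative integers. There is a knot $K$ with
\[
\big(g_4^{top}(K),\,g_4(K),\,g_{ds}^{top}(K),\,g_{ds}(K)\big)=(s_0,s,d_0,d)
\]
if and only if $s_0\le s$, $d_0\le d$, $2s_0\le d_0$ and $2s\le d$. The knot can be chosen so that $\epsilon^{top}(\Sigma(K))=d_0$ and $\epsilon(\Sigma(K))=d$, and so that it is ribbon if $s=0$.
\end{thm}

Our examples are satellite knots. We first find knots with trivial Alexander polynomial whose five-fold branched covers bound spin $4$-manifolds that fail the $10/8$ inequality by a large amount. When such a knot is used as a companion, its branched cover appears in certain five-fold covers of $\Sigma(K)$, and prevents those covers from bounding small spin $4$-manifolds. The genus bounds then come from counting characters.

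\begin{rmk}
Several ingredients come from earlier work. The study of characters that extend over the two sides of an embedded $\Sigma(K)$ is due to Gilmer and Livingston \cite{GL83} in genus zero, and to Chen \cite{Che21} in general. Choosing companions whose invariants outweigh a constant determined by the pattern is a standard device for signature obstructions. Furuta's theorem was applied to sliceness in \cite{DV16} and to embedding numbers in \cite{AGL17}, and a version for involutions was applied to branched covers of knots in \cite{KMT21}. Other sources are credited where they are used.
\end{rmk}

Subsections 2.1--2.3 set up the smooth lower bound. Subsection 2.4 deduces Theorem \ref{main} and Corollary \ref{embedding}, assuming the existence of suitable companions, which is established in the appendix. Subsections 3.1 and 3.2 give parallel bounds for $g_4$ and $g_{ds}^{top}$, and Subsection 3.3 contains the proof of Theorem \ref{geography}.

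\section{Construction of the smooth lower bound}
In Subsection 2.1 we show that many characters extend over one side of an embedded rational homology sphere. In Subsection 2.2 we derive a constraint on spin fillings, and in Subsection 2.3 we apply it to the covers given by these characters.

Manifolds are compact and oriented, and they are smooth unless we say otherwise. Coefficients are integral when omitted. For a finite abelian group $G$ put $\xi(G)=\dim_{\Z_5}G\otimes\Z_5$. A \emph{character} of a space is a homomorphism from its first homology to $\Z_5$, which we view as a subgroup of $\Q/\Z$. We write $U$ for the unknot and $-J$ for the reversed mirror image of $J$.

\subsection{Embeddings and characters}
Let $W$ be a connected topological $4$-manifold with $H_1(W)$ finite, whose boundary $Y$ is a rational homology sphere. Let $A(W)$ be the $\Z_5$-vector space of characters of $Y$ that extend to homomorphisms $H_1(W)\to\Q/\Z$. The next two statements are variants of arguments in \cite{Gil82} and \cite[Subsection 2.1]{Che21}.

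\begin{lem}\label{half}
$2\dim A(W)\geq \xi(H_1(Y))-b_2(W)$.
\end{lem}
\begin{proof}
Let $I$ be the image of $H_1(Y)\to H_1(W)$. Since $\Q/\Z$ is injective, $A(W)=\Hom(I,\Z_5)$, which has dimension $\xi(I)$. By duality, the kernel of $H_1(Y)\to I$ is isomorphic to the image of $H^2(W)\to H^2(Y)$. The torsion subgroup of $H^2(W)$ is naturally $\Hom(H_1(W),\Q/\Z)$, and its image in $H^2(Y)=\Hom(H_1(Y),\Q/\Z)$ is $\Hom(I,\Q/\Z)\cong I$. So the kernel has $\xi$ at most $\xi(I)+b_2(W)$, and $\xi(H_1(Y))\le2\xi(I)+b_2(W)$.
\end{proof}

\begin{prop}\label{sides}
Let a rational homology sphere $Y$ be locally flatly embedded in $\#_gS^2\times S^2$. Let $W_1,W_2$ be its two sides, each oriented so that its boundary is $Y$. Then:
\begin{enumerate}[(i)]
\item every element of $A(W_i)$ extends to a character of $W_i$;
\item $\dim H_2(W_i;\Z_5)\le 2g+\xi(H_1(Y))$;
\item $\dim\big(A(W_1)+A(W_2)\big)\geq\xi(H_1(Y))-g$.
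\end{enumerate}
\end{prop}
\begin{proof}
The Mayer--Vietoris sequence reads
\[
0\to H_2(W_1)\oplus H_2(W_2)\to\Z^{2g}\to H_1(Y)\to H_1(W_1)\oplus H_1(W_2)\to0.
\]
Thus $H_1(W_i)$ is a quotient of $H_1(Y)$, which gives (i). The groups $H_2(W_i)$ are free and their ranks add up to $2g$, so (ii) follows from the universal coefficient theorem. Surjectivity onto the direct sum shows that $A(W_1)\cap A(W_2)=0$. Adding the inequalities of Lemma \ref{half} for $W_1$ and $W_2$ gives (iii).
\end{proof}

We will also use a standard estimate (cf.\ \cite{Gil81}). If $q$ is a power of $5$ and $\widetilde X\to X$ is a $\Z_q$-cover of a finite complex, possibly disconnected, then
\begin{equation}\label{smith}
b_2(\widetilde X)\le\dim H_2(\widetilde X;\Z_5)\le q\dim H_2(X;\Z_5).
\end{equation}
Indeed, the coefficient module $\Z_5[t]/(t^q-1)=\Z_5[t]/(t-1)^q$ has a filtration whose $q$ successive quotients are the trivial module $\Z_5$.

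\subsection{Spin fillings and the $10/8$ theorem}
Our only input from gauge theory is the following.

\begin{thm}[Furuta \cite{Fur01}]\label{furuta}
Every closed smooth spin $4$-manifold $M$ satisfies $b_2(M)\geq\frac54|\sigma(M)|$.
\end{thm}
Furuta's inequality is $b_2\geq\frac54|\sigma|+2$, for connected manifolds with indefinite intersection form. Adding $S^2\times S^2$ to each component gives the version above.

\begin{defn}
For an integral homology sphere $N$, let
\[
\psi(N)=\sup\big\{\tfrac54\sigma(Z)-b_2(Z)\ \big|\ Z\text{ is a smooth spin $4$-manifold, }\partial Z=N\big\}.
\]
Let $\mathcal J$ be the set of knots $J$ whose five-fold cyclic branched cover $\Sigma_5(J)$ is an integral homology sphere. For $J\in\mathcal J$ put $\psi(J)=\psi(\Sigma_5(J))$.
\end{defn}

The set $\mathcal J$ contains all knots with trivial Alexander polynomial, and it is closed under connected sum and under $J\mapsto-J$. Boundary connected sums, and the homology ball bounded by $N\#-N$, show that
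\begin{equation}\label{super}
\psi(N\#N')\geq\psi(N)+\psi(N'),\qquad\psi(N\#-N)\geq0.
\end{equation}
The same inequalities therefore hold for knots in $\mathcal J$.

Given a finite complex $X$ and $\phi\in H^1(X)$, let $X_r$ be the $r$-fold cyclic cover determined by $\phi$ modulo $r$, and put
\[
\bar b_i(X,\phi)=\limsup_{r\to\infty}\frac{b_i(X_r)}{r}.
\]
This is at most the number of $i$-cells, and $\bar b_i(X,0)=b_i(X)$. Nonzero classes $\phi$ are needed only in Subsection 3.1. We omit $\phi$ when it is clear. The Mayer--Vietoris sequences of the covers give
\begin{equation}\label{glue}
\bar b_2(X'\cup X'')\le\bar b_2(X')+\bar b_2(X'')+\bar b_1(X'\cap X'').
\end{equation}
The idea of applying Furuta's theorem to finite covers appears in \cite{Boh02, Kat16}.

\begin{lem}\label{covering}
Let $M$ be a spin $4$-manifold whose boundary consists of $k$ copies of an integral homology sphere $N$, and let $\phi\in H^1(M)$. Then $k\,\psi(N)\le\frac94\bar b_2(M,\phi)$.
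\end{lem}
\begin{proof}
Let $Z$ be a spin filling of $N$. The boundary of $M_r$ consists of $kr$ copies of $N$, and we cap each with $-Z$. The result is spin because $N$ has a unique spin structure. Both $b_2$ and $\sigma$ add under this gluing, so Theorem \ref{furuta} gives
\[
b_2(M_r)+kr\,b_2(Z)\geq\tfrac54\big(kr\,\sigma(Z)-\sigma(M_r)\big)\geq\tfrac54\big(kr\,\sigma(Z)-b_2(M_r)\big).
\]
Divide by $r$, let $r\to\infty$, and take the supremum over $Z$.
\end{proof}

We next treat fillings whose boundary contains only knot exteriors in homology spheres.

\begin{defn}
Let $Y_0$ be a closed $3$-manifold and $\phi_0\in H^1(Y_0)$. A number $c$ is a \emph{filling constant} for $(Y_0,\phi_0)$ if, for each spin structure $\mathfrak s$ on $Y_0$, two copies of $(Y_0,\mathfrak s,\phi_0)$ together bound a spin $4$-manifold $V$ with a class $\phi_V\in H^1(V)$ such that
\[
\bar b_2(V,\phi_V)+2\bar b_1(Y_0,\phi_0)\le2c.
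\]
\end{defn}
Filling constants exist, because $Y_0$ has finitely many spin structures and $\Omega_3^{spin}(S^1)\cong\Omega_3^{spin}\oplus\Omega_2^{spin}\cong\Z_2$.

Suppose $Y_0$ contains $\ell$ disjoint solid tori on which $\phi_0$ vanishes. For $i=1,\dots,\ell$ let $L_i$ be a knot in an integral homology sphere $N_i$. Form $Y$ by replacing the $i$-th solid torus with the exterior $E(L_i)$, respecting orientations and matching the longitude of $L_i$ with the meridian of the solid torus. Collapsing the exteriors back to solid tori gives a map $Y\to Y_0$ that is an isomorphism on homology. Let $\phi_Y$ be the pullback of $\phi_0$. Of the two spin structures on $E(L_i)$, we call the one that extends over $N_i$ \emph{standard}.

\begin{prop}\label{removal}
Let $X$ be a spin $4$-manifold and $\phi\in H^1(X)$. Suppose that $\partial(X,\phi)$ consists of $e\geq1$ copies of $(Y,\phi_Y)$, and that the spin structure is standard on every copy of every $E(L_i)$. If $c$ is a filling constant for $(Y_0,\phi_0)$, then
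\[
\psi(N_1\#\cdots\#N_\ell)\le\frac94\Big(\frac{\bar b_2(X,\phi)}{e}+2\ell+c\Big).
\]
\end{prop}
\begin{proof}
Let $C_i$ be $N_i\times[0,1]$ with a $0$-framed $2$-handle attached along $L_i\times\{1\}$. It is a spin cobordism with $b_2(C_i)=1$ from $N_i$ to the $0$-surgery on $L_i$. The $0$-surgery contains $E(L_i)$, with the standard spin structure.

Glue a copy of $-C_i$ to $X$ along each copy of $E(L_i)$ in $\partial X$, and call the result $X'$. The spin structures agree along the gluing regions, so $X'$ is spin. The class $\phi$ vanishes on these regions, so it extends to a class that vanishes on each $C_i$. By \eqref{glue},
\[
\bar b_2(X')\le\bar b_2(X)+2\ell e.
\]
In the boundary, each $E(L_i)$ has been replaced by a solid torus whose meridian is the longitude of $L_i$. Hence $\partial X'$ consists of $e$ copies of $Y_0\sqcup N_1\sqcup\dots\sqcup N_\ell$. On each copy of $Y_0$ the extended class agrees with $\phi_0$ outside the solid tori, so it equals $\phi_0$.

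Take two copies of $X'$. The $2e$ copies of $Y_0$ fall into $e$ pairs with equal spin structures. Cap off each pair with a manifold $-V$ from the definition of a filling constant. By \eqref{glue}, the resulting spin manifold has $\bar b_2$ at most $2\bar b_2(X)+4\ell e+2ce$. Finally attach $1$-handles, which does not increase $\bar b_2$, so that the boundary becomes $2e$ copies of $N_1\#\cdots\#N_\ell$. Now apply Lemma \ref{covering} with $k=2e$.
\end{proof}

\subsection{Combining the two estimates}\label{combining}
We apply the preceding results to the following satellite knots.

\begin{defn}
A \emph{pattern} $(F,\eta)$ consists of a Seifert surface $F$ for a knot $P$, whose Seifert matrix $\Theta$ satisfies $\Theta+\Theta^T\equiv0\pmod5$, and an oriented unlink $\eta=\eta_1\cup\dots\cup\eta_m$ in $S^3-F$. We write $h$ for the genus of $F$.
\end{defn}

Given \emph{companions} $J_1,\dots,J_m\in\mathcal J$, replace a tubular neighborhood of each $\eta_j$ with $E(J_j)$, interchanging meridians and longitudes. The result is again $S^3$. The knot $P$ becomes a knot $K$, which we call a \emph{satellite} of the pattern, and $F$ becomes a Seifert surface for $K$ with the same Seifert matrix.

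The group $H_1(\Sigma(P))$ is generated by one lift of $H_1(S^3-F)$, with relation matrix $\Theta+\Theta^T$, and the covering involution acts on it by $-1$ (see \cite[Chapter 9]{Lic97}). The same holds for $K$. Since the relations vanish modulo $5$, we can identify the characters of both $\Sigma(P)$ and $\Sigma(K)$ with
\[
\mathcal X=\Hom(H_1(S^3-F),\Z_5)\cong\Z_5^{2h}.
\]
If $F$ is a disk with $2h$ bands, the values on the meridians of the bands are coordinates on $\mathcal X$. For $\chi\in\mathcal X$, define
\[
J_\chi=\mathop{\#}_{j\,:\,\chi(\eta_j)\neq0}J_j.
\]

Let $E^{(2)}(K)\subset\Sigma(K)$ be the two-fold cover of the exterior of $K$. It contains two lifts of each $E(J_j)$, and $\chi$ takes the values $\pm\chi(\eta_j)$ on their meridians. Consider the five-fold cover of $E^{(2)}(K)$ determined by a character $\chi\neq0$. If $\chi(\eta_j)=0$, the preimage of each lift consists of five copies of $E(J_j)$. Otherwise it is the exterior of the branch knot in $\Sigma_5(J_j)$. We call all of these knot exteriors the \emph{companion pieces}. They have the following properties.
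\begin{itemize}
\item There are at most $10m$ of them.
\item The connected sum of their ambient homology spheres is $\Sigma_5(J_\chi)\#\Sigma_5(J_\chi)$.
\item Replacing them by solid tori, with longitudes matched to meridians, gives the corresponding cover of $E^{(2)}(P)$.
\end{itemize}

\begin{lem}\label{spin}
The pullback of any spin structure on $E^{(2)}(K)$ is standard on every companion piece.
\end{lem}
\begin{proof}
A spin structure on a knot exterior is standard exactly when the meridian, framed by the boundary torus, inherits the bounding spin structure. The meridian of $J_j$ is a longitude of $\eta_j$, so it bounds an embedded disk in the exterior of $\eta$. Therefore the spin structure of the $3$-sphere containing $K$ is standard on $E(J_j)$, and its pullback to $E^{(2)}(K)$ is standard on both lifts.

Since $\Sigma(K)$ is a $\Z_2$-homology sphere, $H^1(E^{(2)}(K);\Z_2)\cong\Z_2$. The generator sends a loop to half the linking number of its projection with $K$, modulo $2$. It vanishes on the lifts of $E(J_j)$, because $E(J_j)$ misses a Seifert surface for $K$. So the other spin structure on $E^{(2)}(K)$ is standard on these lifts as well. Finally, the bounding spin structure on a circle pulls back to the bounding one under a cover of odd degree.
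\end{proof}

Let $Y_\chi(P)$ and $Y_\chi(K)$ be the five-fold covers of $\Sigma(P)$ and $\Sigma(K)$ determined by $\chi$.

\begin{thm}\label{smoothbound}
Let $K$ be a satellite of $(F,\eta)$, and let $\Sigma(K)$ be smoothly embedded in $\#_gS^2\times S^2$ with sides $W_1,W_2$. Let $\chi$ be a nonzero element of $A(W_1)$ or $A(W_2)$, and let $c$ be a filling constant for $(Y_\chi(P),0)$. Then
\[
\psi(J_\chi)\le\tfrac98\,(10g+10h+20m+c).
\]
\end{thm}
\begin{proof}
Say $\chi\in A(W_i)$. By Proposition \ref{sides}(i), $Y_\chi(K)$ bounds a five-fold cyclic cover $X$ of $W_i$. By Proposition \ref{sides}(ii) and \eqref{smith}, $b_2(X)\le10g+10h$. Give $X$ the spin structure pulled back from $W_i\subset\#_gS^2\times S^2$. By Lemma \ref{spin}, Proposition \ref{removal} applies with $Y_0=Y_\chi(P)$, $e=1$, $\phi=0$ and $\ell\le10m$. By \eqref{super}, the left side of the resulting inequality is at least $2\psi(J_\chi)$.
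\end{proof}

Note that the right side of this bound does not depend on the companions.

\subsection{Proof of Theorem \ref{main}}
We need topologically slice companions with large $\psi$. They are supplied by the next proposition, which is proved in Appendix \ref{app}.

\begin{prop}\label{technical}
For every real number $C$ there is a knot $S$ with $\Delta_S(t)=1$ and $\psi(S)>C$.
\end{prop}

By Freedman's theorem \cite[Theorem 11.7B]{FQ90}, a knot with trivial Alexander polynomial bounds a locally flat disk in $D^4$.

For upper bounds we extend the classical proof that $9_{46}$ is doubly slice (cf.\ \cite{Sum71, GL83, McD19}). Let $F$ be a Seifert surface for $K$ made of a disk and $2h$ bands. The \emph{core} of a band is a simple closed curve on $F$ that runs once over that band and over no other. A set of cores is \emph{compressible} if its members are pairwise disjoint, have surface framing zero, and bound disjoint disks in $D^4$. This notion has a smooth and a locally flat version.

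\begin{lem}\label{upper}
In either category, let $L_+$ and $L_-$ be compressible sets of cores with no common member. Then, in that category, $K$ has slice genus at most $h-|L_+|$ and double slice genus at most $2h-|L_+|-|L_-|$.
\end{lem}
\begin{proof}
Write $S^4=D^4_-\cup(S^3\times[-1,1])\cup D^4_+$. The handlebody $F\times[-1,1]$ has one $1$-handle for each band. Take disjoint disks in $D^4_\pm$ bounded by $L_\pm\times\{\pm1\}$. They have normal bundles (by \cite[Section 9.3]{FQ90} in the locally flat case) and induce the zero framing on their boundaries. So they thicken to $3$-dimensional $2$-handles attached to $F\times[-1,1]$.

Each $2$-handle runs once over its own $1$-handle and misses the others. Hence the union is a handlebody of genus $2h-|L_+|-|L_-|$, and its boundary meets $S^3\times\{0\}$ in $K$. The upper half of this boundary is $F$ surgered along $L_+$, a connected surface of genus $h-|L_+|$.
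\end{proof}

Let $F_R$ be a disk with two bands, with unknotted cores $a,b$ and Seifert matrix
$\left(\begin{smallmatrix}0&3\\2&0\end{smallmatrix}\right)$, and let $R=\partial F_R$. Let $\alpha,\beta$ be meridians of the bands of $a,b$. Write $R(J,J')$ for the satellite with companion $J$ along $\alpha$ and $J'$ along $\beta$. Its two cores have the knot types $J$ and $J'$. The knot $R(U,J')$ is ribbon, since cutting the second band leaves an unknotted, untwisted annulus.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=R(U,S)$, where $\Delta_S(t)=1$ and $\psi(S)>0$. We say below how large $\psi(S)$ must be. The knot $\#_nK$ is a satellite of the boundary connected sum of $n$ copies of $F_R$, with $\eta=\beta_1\cup\dots\cup\beta_n$, so $h=m=n$. The $n$ copies of $a$ are smoothly compressible and the $n$ copies of $b$ are topologically compressible. Lemma \ref{upper} gives $g_{ds}(\#_nK)\le n$ and $g_{ds}^{top}(\#_nK)=0$.

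We next bound the filling constants. For $\chi\neq0$, the cover $Y_\chi(\#_nR)$ is a connected sum of at most $4n$ copies of $S^1\times S^2$ and at most $5n$ other manifolds, each of which is $\Sigma(R)$ or a connected five-fold cyclic cover of $\Sigma(R)$. With their spin structures, the possible summands form a finite list independent of $n$, and each bounds a spin $4$-manifold. Taking boundary connected sums, we find a number $c_0$, independent of $n$, $\chi$ and $S$, such that $c_0n$ is a filling constant for $(Y_\chi(\#_nR),0)$. Put $c_1=\frac98(40+c_0)$, and use Proposition \ref{technical} to choose $S$ with $\psi(S)\geq2c_1/\delta$.

Let $g=\epsilon(\Sigma(\#_nK))$, so that $g\le n$ by \eqref{eps}. Let $W_1,W_2$ be the sides of a smooth embedding in $\#_gS^2\times S^2$. Define $\pi\colon\mathcal X\to\Z_5^n$ by $\pi(\chi)=(\chi(\beta_1),\dots,\chi(\beta_n))$, and let $r_i=\dim\pi(A(W_i))$. The sum of the vectors in a reduced echelon basis of $\pi(A(W_i))$ has at least $r_i$ nonzero coordinates. So if $r_i>0$, there is a nonzero $\chi\in A(W_i)$ for which $J_\chi$ is a sum of at least $r_i$ copies of $S$. By \eqref{super} and Theorem \ref{smoothbound},
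\[
r_i\,\psi(S)\le\psi(J_\chi)\le c_1n.
\]
Thus $r_i\le\delta n/2$ in all cases. The kernel of $\pi$ has dimension $n$, so Proposition \ref{sides}(iii) gives
\[
2n-g\le\dim\big(A(W_1)+A(W_2)\big)\le n+r_1+r_2\le(1+\delta)n.
\]
Therefore $(1-\delta)n\le\epsilon(\Sigma(\#_nK))\le g_{ds}(\#_nK)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{embedding}]
Take $\delta<1/n$ above and let $Y=\Sigma(\#_nK)$. Then $\epsilon(Y)=n$, and $\epsilon^{top}(Y)=0$ by \eqref{eps}. The two-fold cover of $D^4$ branched along a ribbon disk is a $\Z_2$-homology ball, and hence a spin rational homology ball.
\end{proof}

The argument needs $\Sigma(K)$ to have many characters, so it does not address the following.

\begin{que}
Is $g_{ds}$ unbounded on ribbon knots with trivial Alexander polynomial?
\end{que}

\section{Realizing the four genera}
Theorem \ref{geography} requires analogues of Theorem \ref{smoothbound} for $g_4$ and $g_{ds}^{top}$. We keep the notation of Subsection \ref{combining}.

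\subsection{A lower bound for the smooth slice genus}
Let $W$ be the two-fold cover of $D^4$ branched along a connected surface of genus $g$ bounded by $K$. Then $H_1(W)$ is finite and $b_2(W)=2g$ (see \cite{Gil82}). However, $H_1(W)$ need not be generated by the boundary, so we have no bound for the Betti numbers of a cover of $W$. Following Casson and Gordon \cite{CG86}, we get around this by using the infinite cyclic cover of the surface exterior.

\begin{thm}\label{slicebound}
For each pattern there is a constant $C$ with the following property. Suppose a satellite $K$ bounds a smooth connected surface $G\subset D^4$ of genus $g\le h$, with two-fold branched cover $W$. Then $\dim A(W)\geq h-g$, and $\psi(J_\chi)\le C$ for every nonzero $\chi\in A(W)$.
\end{thm}
\begin{proof}
The first claim is Lemma \ref{half}. For the second, let $X$ be the exterior of $G$, and let $X^{(r)}$ be its $r$-fold cyclic cover. Trivialize the normal bundle of $G$ so that $H_1(G\times\{1\})\to H_1(X)\cong\Z$ is zero. Then
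\[
\partial X^{(2)}=E^{(2)}(K)\cup(G\times S^1),
\]
with $\partial G\times\{1\}$ glued to a longitude. Let $\phi\in H^1(X^{(2)})$ send a loop to half the linking number of its projection with $G$. On $G\times S^1$ this class is given by projection to the circle, and it vanishes on the lifts of the $E(J_j)$.

\textbf{Step 1.} We construct a filling. Extend $\chi$ over $H_1(W)$ and project to the $5$-primary part of $\Q/\Z$. This gives an extension $\hat\chi\colon H_1(W)\to\Z_q$, where $q=5e$ is a power of $5$. The covering involution $\tau$ satisfies $1+\tau_*=0$ on $H_1(W)$, since by transfer this map factors through $H_1(D^4)$. So every loop on the branch surface has order at most two in $H_1(W)$, and $\hat\chi$ vanishes on $G\times S^1$.

On $\partial X^{(2)}$, therefore, $\hat\chi$ is the character that equals $\chi$ on $E^{(2)}(K)$ and zero on $G\times S^1$. Let $Y$ be the five-fold cover it determines. Let $\widetilde X$ be the $\Z_q$-cover of $X^{(2)}$ determined by $\hat\chi$, with the pullback of $\phi$ and the spin structure pulled back from $D^4$. Its boundary consists of $e$ copies of $Y$, and the spin structure is standard on the companion pieces by Lemma \ref{spin}.

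Replacing the companion pieces of $Y$ by solid tori gives the corresponding cover $Y_0$ of $E^{(2)}(P)\cup(G\times S^1)$, with the corresponding class $\phi_0$. The pair $(Y_0,\phi_0)$ depends only on the pattern, $g$ and $\chi$. There are finitely many choices of $g\le h$ and $\chi$, so a single filling constant $c$ serves for all of them.

\textbf{Step 2.} We estimate $\bar b_2(\widetilde X)$. Let $\mathcal H_i$ be the $i$-th homology, with $\Z_5$ coefficients, of the infinite cyclic cover of $X$. It is a finitely generated module over the principal ideal domain $\Z_5[t^{\pm1}]$. For each $r$ there is an exact sequence
\[
0\to\mathcal H_2/(t^r-1)\mathcal H_2\to H_2(X^{(r)};\Z_5)\to\ker(t^r-1\colon\mathcal H_1\to\mathcal H_1)\to0.
\]
Since $H_2(X;\Z_5)\cong\Z_5^{2g}$, the case $r=1$ shows that $\mathcal H_2$ has rank at most $2g$. The torsion submodules of $\mathcal H_1$ and $\mathcal H_2$ have finite total dimension $D$ over $\Z_5$. Hence $\dim H_2(X^{(r)};\Z_5)\le2gr+D$ for all $r$. Now $\widetilde X_r$ is a $\Z_q$-cover of $X^{(2r)}$, so \eqref{smith} gives $b_2(\widetilde X_r)\le q(4gr+D)$. It follows that $\bar b_2(\widetilde X)\le4gq\le20he$.

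Proposition \ref{removal} and \eqref{super} now give $\psi(J_\chi)\le\frac98(20h+20m+c)$.
\end{proof}

\subsection{A lower bound in the topological category}
Here we use Casson--Gordon invariants, as in \cite{GL83, Che21}. Put $\omega=e^{2\pi i/5}$, and let $\sigma_J$ be the Levine--Tristram signature function, with $\sigma_J(1)=0$. We need two facts about the invariant $\sigma(Y,\chi)$ of a closed $3$-manifold with a character \cite{CG78, Gil81}.

First, suppose $\chi$ is a character of a topological $4$-manifold $V$. The sum of the invariants of its boundary components is the difference between $\sigma(V)$ and the signature of the $\omega$-eigenspace of the five-fold cover. By \eqref{smith}, this sum has absolute value at most $6\dim H_2(V;\Z_5)$.

Second, let $M_J$ be the $0$-surgery on $J$, and let $\chi$ send the meridian to $u\in\Z_5$. Then $\sigma(M_J,\chi)=\sigma_J(\omega^u)$, for a suitable overall sign convention.

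\begin{prop}\label{topbound}
For each pattern there is a constant $C$ with the following property. Let $K$ be a satellite, and let $\Sigma(K)$ be locally flatly embedded in $\#_gS^2\times S^2$ with sides $W_1,W_2$, where $g\le2h$. Then every $\chi\in A(W_i)$ satisfies
\[
\Big|\sum_{j=1}^m\sigma_{J_j}\big(\omega^{\chi(\eta_j)}\big)\Big|\le C.
\]
\end{prop}
\begin{proof}
We use the usual cobordism for satellites (cf.\ \cite{Lit84}). Glue a copy of $M_{J_j}\times[0,1]$ to $W_i$ along each of the two lifts of each $E(J_j)$. The boundary of the resulting manifold $V$ consists of $\Sigma(P)$ and two copies of each $M_{J_j}$. The character extends over $V$, by Proposition \ref{sides}(i) and because $H_1(E(J_j))\cong H_1(M_{J_j})$. Proposition \ref{sides}(ii) and the Mayer--Vietoris sequence give $\dim H_2(V;\Z_5)\le6h+4m$. Since $\sigma_J(\omega^u)=\sigma_J(\omega^{-u})$, we obtain
\[
\Big|\sigma(\Sigma(P),\chi)+2\sum_{j=1}^m\sigma_{J_j}\big(\omega^{\chi(\eta_j)}\big)\Big|\le6(6h+4m).
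\]
The first term takes finitely many values, all determined by the pattern.
\end{proof}

\subsection{Proof of Theorem \ref{geography}}
The conditions are necessary by \eqref{obvious}. For the converse we take connected sums of six types of knots. They depend on a knot $S$ with $\Delta_S(t)=1$ and a knot $T\in\mathcal J$, both chosen in Step 2.

Four of the types are $R(U,S)$, $R(U,T)$, $R(S,S)$ and $R(S,T)$. The other two are as follows.

For the knot $B$, start with the boundary connected sum of two copies of $F_R$. It has cores $a,b,a',b'$, and its band meridians $\alpha,\beta,\alpha',\beta'$ bound disjoint small disks. Let $\gamma$ be an oriented band sum of parallel copies of $\alpha$ and $\alpha'$, along a band that avoids the surface and all the small disks. The five curves form an unlink, and $[\gamma]=[\alpha]+[\alpha']$. Let $B$ be the satellite with companion $S$ along $\alpha$ and $\alpha'$, companion $-S$ along $\gamma$, and companion $T$ along $\beta$ and $\beta'$.

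For the knot $Q$, start with a disk with two bands and Seifert matrix $\left(\begin{smallmatrix}5&3\\2&5\end{smallmatrix}\right)$, and use the companion $T$ along both band meridians. This knot has signature $2$, while the other five have signature $0$.

\textbf{Step 1. Upper bounds.} In $B$, each of $a$ and $a'$ has the knot type $S\#-S$, which is smoothly slice. The link $a\cup a'$ is obtained from an unlink by satellite operations with the topologically slice companions $S,S,-S$. It is therefore topologically concordant to the unlink. For the other knots the compressible sets below are evident. Lemma \ref{upper} gives the upper bounds for $(g_4^{top},g_4,g_{ds}^{top},g_{ds})$ in the last column.

\begin{center}
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & knot & topological $L_+,L_-$ & smooth $L_+,L_-$ & upper bounds\\
\hline
1 & $R(U,S)$ & $\{a\},\{b\}$ & $\{a\},\emptyset$ & $(0,0,0,1)$\\
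2 & $R(U,T)$ & $\{a\},\emptyset$ & $\{a\},\emptyset$ & $(0,0,1,1)$\\
3 & $R(S,S)$ & $\{a\},\{b\}$ & $\emptyset,\emptyset$ & $(0,1,0,2)$\\
4 & $R(S,T)$ & $\{a\},\emptyset$ & $\emptyset,\emptyset$ & $(0,1,1,2)$\\
5 & $B$ & $\{a,a'\},\emptyset$ & $\{a\},\{a'\}$ & $(0,1,2,2)$\\
6 & $Q$ & $\emptyset,\emptyset$ & $\emptyset,\emptyset$ & $(1,1,2,2)$\\
\hline
\end{tabular}}
\end{center}

Let $(s_0,s,d_0,d)$ satisfy the four inequalities. The unknot realizes $(0,0,0,0)$, so assume $d>0$. Choose nonnegative integers $n_1,\dots,n_6$ with
\[
n_6=s_0,\quad n_3+n_4+n_5=s-s_0,\quad n_1+n_2=d-2s,\quad n_2+n_4+2n_5=d_0-2s_0.
\]
This is possible: subject to the first three equations, $n_4+2n_5$ takes every value from $0$ to $2s-2s_0$ and $n_2$ takes every value from $0$ to $d-2s$, while $0\le d_0-2s_0\le d-2s_0$.

Let $K$ be the connected sum of $n_i$ knots of type $i$, for $i=1,\dots,6$. Applying Lemma \ref{upper} to the unions of the compressible sets shows that its four genera are at most $s_0,s,d_0,d$ respectively. If $s=0$, only types 1 and 2 occur, so $K$ is ribbon.

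\textbf{Step 2. Choice of companions.} The knot $K$ is a satellite of a pattern of genus
\[
h=n_1+n_2+n_3+n_4+2n_5+n_6,
\]
and this pattern does not depend on $S$ or $T$. Choose $C\geq0$ at least as large as the constants in Theorem \ref{slicebound} and Proposition \ref{topbound}, and as the bounds in Theorem \ref{smoothbound} for all $g\le2h$ and all $\chi$. By Proposition \ref{technical} we can take $S$ with $\psi(S)>C$. Its signature function vanishes, since $\Delta_S(t)=1$.

Let $T$ be the connected sum of $k$ left-handed trefoils, where $2k>C$. The five-fold branched cover of this trefoil is the Poincar\'e sphere, oriented as the boundary of the positive definite $E_8$ plumbing. So $T\in\mathcal J$ and $\psi(T)\geq k(\frac54\cdot8-8)=2k>C$. Also $\sigma_T(\omega^u)=2k$ for every nonzero $u\in\Z_5$.

\textbf{Step 3. Topological lower bounds.} The signature of $K$ is $2n_6$, so $g_4^{top}(K)\geq s_0$.

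Let $g=\epsilon^{top}(\Sigma(K))$, which is at most $2h$, and let $W_1,W_2$ be the sides of a corresponding embedding. By Proposition \ref{topbound}, every $\chi\in A(W_i)$ vanishes on each curve whose companion is $T$. These curves are the meridians of $n_2+n_4+2n_5+2n_6=d_0$ distinct bands. Proposition \ref{sides}(iii) gives $2h-g\le2h-d_0$. With \eqref{eps} and Step 1, this shows $\epsilon^{top}(\Sigma(K))=g_{ds}^{top}(K)=d_0$.

\textbf{Step 4. Smooth lower bounds.} Let $\mathcal A\subset\mathcal X$ be the set of characters $\chi$ such that
\begin{enumerate}[(i)]
\item $\chi$ vanishes on all band meridians, except possibly on $\alpha$ in the summands of types 1 and 2, and on $\alpha,\alpha'$ in the summands of type 5;
\item in each summand of type 5, at least one of $\chi(\alpha)$ and $\chi(\alpha')$ is zero.
\end{enumerate}
We claim that $\psi(J_\chi)>C$ whenever $\chi\notin\mathcal A$. Consider the contribution to $J_\chi$ of the curves $\alpha,\alpha',\gamma$ in a summand of type 5. It is $U$ if $\chi(\alpha)$ and $\chi(\alpha')$ are both zero, and $S\#-S$ if exactly one is zero. If neither is zero, it is $S\#S$ or $S\#(S\#-S)$. So $J_\chi$ is always a connected sum of copies of $S\#-S$, $S$ and $T$, and at least one summand of the last two kinds occurs if $\chi\notin\mathcal A$. The claim follows from \eqref{super}.

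Let $g=\epsilon(\Sigma(K))\le2h$, and let $W_1,W_2$ be the sides of a corresponding smooth embedding. By Theorem \ref{smoothbound} and the claim, $A(W_1)$ and $A(W_2)$ lie in $\mathcal A$. The span of $\mathcal A$ has dimension $n_1+n_2+2n_5=2h-d$. Proposition \ref{sides}(iii) gives $g\geq d$, so $\epsilon(\Sigma(K))=g_{ds}(K)=d$.

Finally, let $W$ be the two-fold cover of $D^4$ branched along a smooth surface of genus $g_4(K)\le h$ bounded by $K$. By Theorem \ref{slicebound} and the claim, $A(W)\subset\mathcal A$. For each summand of type 5, the image of $A(W)$ under $\chi\mapsto(\chi(\alpha),\chi(\alpha'))$ is a subspace of $\Z_5^2$ contained in the union of the two axes, so it has dimension at most one. Therefore
\[
h-g_4(K)\le\dim A(W)\le n_1+n_2+n_5=h-s.
\]
Hence $g_4(K)=s$, and the proof is complete.\qed

\appendix
\section{}\label{app}
This appendix contains the proof of Proposition \ref{technical}. We construct knots that differ from the unknot by a single twist and whose five-fold branched covers have suitable spin fillings. We then make the Alexander polynomial trivial at a bounded cost.

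A \emph{null-homologous twist} on a knot is a $\pm1$-surgery along an unknot that has linking number zero with it. McCoy proved that such a twist changes the algebraic genus of Feller and Lewark \cite{FL18} by at most one. We need the following special case.

\begin{thm}[{McCoy \cite[Theorem 1]{McC21}}]\label{mccoy}
Let $J$ be obtained from the unknot by one null-homologous twist. Then $J$ has a Seifert surface $F$ containing a subsurface $F'$ such that $\partial F'$ is a knot with trivial Alexander polynomial and $g(F)-g(F')\le1$.
\end{thm}

For any knot $J$, at most one spin structure on $\Sigma_5(J)$ is invariant under the covering transformations. Indeed, two such structures differ by an invariant class in $H^1(\Sigma_5(J);\Z_2)$, and by transfer the group of invariant classes is $H^1(S^3;\Z_2)=0$.

Fix $k\geq1$ and put $n=5k$. Writing $\tau_i$ for the standard generators of the braid group on $2n$ strands, let
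\[
\zeta=(\tau_1\cdots\tau_{n-1})(\tau_{n+1}\cdots\tau_{2n-1}).
\]
The closure of $\zeta$, drawn in an annulus around the braid axis $O$, consists of two disjoint concentric diagrams of the unknot. Orient them in opposite directions around $O$. Join them by a short flat band between strands $n$ and $n+1$, away from the crossings. The resulting oriented knot $\Gamma$ is a connected sum of two unknots, so it is unknotted. Its linking number with $O$ is $n-n=0$. Let $J(k)$ be the image of $O$ after $+1$-surgery on $\Gamma$. By construction, $J(k)$ is obtained from the unknot by one null-homologous twist.

\begin{lem}\label{filling}
The manifold $\Sigma_5(J(k))$ bounds a spin $4$-manifold $Z_1$ that induces an invariant spin structure on it and satisfies
\[
b_2(Z_1)\le52k+8,\qquad|\sigma(Z_1)|\geq48k-10.
\]
\end{lem}
\begin{proof}
\textbf{Step 1.} We describe the branched cover by surgery. The five-fold cover of $S^3$ branched along $O$ is $S^3$. In it, $\Gamma$ lifts to an oriented framed link $\widetilde\Gamma$ with five components, and surgery on $\widetilde\Gamma$ gives $\Sigma_5(J(k))$. Let $X$ be the trace of this surgery. Let $x_1,\dots,x_5\in H_2(X)$ be the classes of the handles, and put $x=x_1+\dots+x_5$. The covering transformations extend over $X$ and permute the $x_i$ cyclically.

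The sum of all entries of a linking matrix is the writhe of the diagram plus the number of twists added to the blackboard framing. Both numbers are multiplied by five in passing from $\Gamma$ to $\widetilde\Gamma$. So $x\cdot x=5$, and by symmetry $x\cdot x_i=1$. The linking matrix is symmetric and circulant, so the four off-diagonal entries of a row form two equal pairs. It follows that $x_i\cdot x_i$ is odd, and that $x$ is characteristic.

Spin structures on $\partial X$ correspond bijectively to characteristic classes in $H_2(X;\Z_2)$, by taking the dual of the obstruction to extending over $X$ \cite[Section 5.7]{GS99}. Let $\mathfrak s$ correspond to $x$. Since $x$ is invariant, so is $\mathfrak s$.

\textbf{Step 2.} We find a characteristic sphere. Cutting the five lifts of the flat band changes $\widetilde\Gamma$, by five oriented saddle moves, into the closure of $\zeta^5$. This is the split union of two copies of the torus link $T(5k,5)=T(5,5k)$, one with all its orientations reversed. Each copy is the closure of $k$ positive full twists on five coherently oriented strands, and each full twist is removed by one blow-up. So the ten components bound disjoint disks in $D^4\#_{2k}\,\varepsilon\CP^2$, where the sign $\varepsilon=\pm1$ records the common orientation of the blow-ups. The total class of the disks is $\sum_{i=1}^{2k}\pm5e_i$, where the $e_i$ are the standard generators.

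These disks, the five saddles and the cores of the five handles form a closed oriented surface in $X\#_{2k}\,\varepsilon\CP^2$. Its Euler characteristic is $10-5+5=10$, and each component contains the core of a handle. So it consists of five spheres. Tube them together into one sphere. Its class $x+\sum\pm5e_i$ is characteristic and has square $5+50k\varepsilon$.

\textbf{Step 3.} We remove the sphere by Kaplan's method \cite{Kap79}. Put $p=50k+5\varepsilon-1$, and take the connected sum of pairs with $p$ copies of $(-\varepsilon\CP^2,\CP^1)$. This gives a characteristic sphere of square $\varepsilon$, whose class modulo $2$ is dual to the obstruction to extending $\mathfrak s$. So $\mathfrak s$ extends over its complement. Blowing the sphere down yields a spin filling $Z_1$ of $(\Sigma_5(J(k)),\mathfrak s)$ with
\begin{align*}
b_2(Z_1)&=5+2k+p-1=52k+3+5\varepsilon,\\
\sigma(Z_1)&=\sigma(X)+\varepsilon(2k-p-1)=\sigma(X)-5-48k\varepsilon.
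\end{align*}
Since $|\sigma(X)|\le5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{technical}]
Apply Theorem \ref{mccoy} to $J(k)$, and let $S=\partial F'$. Pushing the closure of $F-F'$ into $S^3\times[0,1]$ gives a smooth connected cobordism of genus $g\le1$ from $J(k)$ to $S$. Let $Z_2$ be the five-fold cyclic cover of $S^3\times[0,1]$ branched along it. Since $5$ is prime, the two boundary components of $Z_2$ are rational homology spheres and $b_1(Z_2)=0$. Hence $b_3(Z_2)=1$, and $b_2(Z_2)$ equals the Euler characteristic, which is $8g\le8$.

Away from the branch surface, pull back the spin structure of $S^3\times[0,1]$. The degree is odd, so a meridian of the branch surface inherits the bounding spin structure. Thus the pullback extends to an invariant spin structure on $Z_2$. By uniqueness, it agrees on $\Sigma_5(J(k))$ with the spin structure induced by the manifold $Z_1$ of Lemma \ref{filling}.

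So $Z=Z_1\cup Z_2$ is a spin filling of $\Sigma_5(S)$, with $b_2(Z)\le52k+16$ and $|\sigma(Z)|\geq48k-18$. After replacing $S$ by its mirror image if necessary, we may assume that $\sigma(Z)>0$. Then
\[
\psi(S)\geq\tfrac54(48k-18)-(52k+16)\geq8k-39,
\]
which exceeds $C$ for large $k$.
\end{proof}

\begin{rmk}
This computation is the reason for using the prime $5$. With an odd prime $q$ in its place, the ratio $b_2(Z)/|\sigma(Z)|$ tends to $(q^2+1)/(q^2-1)$, which is less than $\frac54$ only when $q\geq5$.
\end{rmk}

\end{document}
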